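# On the connectedness of fixed point portrait loci

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, in every degree, the monic centered polynomials with connected Julia set which realize a given fixed point portrait form a connected set.

## 1. Preliminaries

**1.1.** Fix $d\ge2$ and put $\sigma(\theta)=d\theta$ on $\mathbf R/\mathbf Z$. Our polynomials are monic and centered of degree $d$, and $\mathcal C_d$ is the set of those with connected Julia set. The *type* of a fixed point of $P\in\mathcal C_d$ consists of the rational angles whose external rays land there. It is empty exactly when the point is attracting or irrationally indifferent. The nonempty types make up the *fixed point portrait* $\mathcal T(P)$. We write
$$\mathcal C(\mathcal T)=\{P\in\mathcal C_d:\ \mathcal T(P)=\mathcal T\}.$$

Goldberg and Milnor [GM] found necessary conditions for this set to be nonempty. Poirier [P1] proved them sufficient by constructing a postcritically finite member. Here we show that the set is also connected.

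**1.2 Formal portraits.** A *rotation set* is a finite set of angles which $\sigma$ permutes, preserving cyclic order [G]. The conditions of [GM] define a *formal portrait*: a finite family $\mathcal T$ of sets, called *classes*, with the following properties.

*P1. Every class is a rotation set.*

*P2. The convex hulls of the classes in the closed disk are pairwise disjoint.*

*P3. The classes on which $\sigma$ is the identity (the zero classes) partition the set of $d-1$ fixed angles.*

*P4. Any two of the remaining classes (the rotating classes) are separated by a zero class.*

The zero classes cut the disk into *regions*. A region meets the circle in $m\ge1$ open arcs between consecutive fixed angles, and is bounded by $m$ zero classes, its *sides*. Altogether there are $d$ zero classes and regions. A region containing no rotating class is *free*, so there are $k=d-\#\mathcal T$ free regions. We fix a common multiple $N$ of the periods of the angles in $\mathcal T$.

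**1.3.** Our result is the following.

**Theorem A.** *For every $d\ge2$ and every formal portrait $\mathcal T$, the set $\mathcal C(\mathcal T)$ is nonempty and connected.*

Nonemptiness is the theorem of [P1]. For $d=2$ the sets $\mathcal C(\mathcal T)$ are the limbs of the Mandelbrot set and their complement in it, and connectedness is classical [DH], [M2]. The whole of $\mathcal C_d$ is connected, by Branner and Hubbard [BH] for $d=3$ and by Lavaurs [L] in general.

Later work extended the existence statement. Kiwi [K1] characterized the rational laminations of polynomials, and Hilton [Hi] realized finite invariant patterns of rays. Shen and Wang [SW] proved connectedness for a different kind of locus, in which the entire lamination of a primitive hyperbolic postcritically finite polynomial is required to be present. Petersen and Zakeri [PZ2] described a family of cubic limbs. We know of no earlier proof of Theorem A in any degree $d\ge3$.

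The difficulty is that $\mathcal C(\mathcal T)$ is in general neither open nor closed in $\mathcal C_d$, since portraits can jump at parabolic polynomials. We make no claim about arcwise connectedness, or about portraits of higher period.

**1.4 Results used.** Label the critical points $c_1,\dots,c_{d-1}$, with multiplicity. Labelled polynomials form a copy of $\mathbf C^{d-1}$. Let $g$ be the Green function, $R(\theta)$ the ray of angle $\theta$, and $R(\theta,\rho)$ its point of potential $\rho$. The landing point is $R(\theta,0)$. A ray is *smooth* if it meets no precritical point.

We use freely the basic theory in [M1] and [DH]. In particular, if every critical orbit is finite or unbounded, there is no indifferent cycle. The function $\max g(c_i)$ is continuous and proper [BH], so given preperiodicity relations on all the critical points have only finitely many solutions. We also need five more specific facts.

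**(S)** *Stability* ([DH], [GM, Appendix B]). Suppose a smooth rational ray lands at a point whose orbit avoids the critical points and ends on a repelling cycle. For nearby polynomials the ray is smooth and lands at the continuation of that point. Moreover $R(\theta,\rho)$ is holomorphic in $P$ and jointly continuous for $\rho\ge0$. The same holds for internal rays of a superattracting fixed point of constant local degree. A ray landing at a parabolic periodic point continues to land there if the multiplicity of the point is preserved, since the repelling petals then move continuously.

**(GM)** *Separation* ([GM, §3]). If the Julia set is connected, the fixed rays and their landing points cut the plane into *basic regions*. Each contains either exactly one fixed point or exactly one invariant parabolic basin, and not both.

**(CT)** *Opening parabolic points* ([CT, Theorems 1.3 and 1.4]; see also [Ha]). A geometrically finite $P\in\mathcal C_d$ is a limit of subhyperbolic polynomials in $\mathcal C_d$ with the same landing pattern of rays. (The pinching in [CT] is conformal on the basin of infinity, and its limit is a homeomorphism between the Julia sets.)

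**(U)** *Uniqueness* ([P2, Theorem I.2.4]). A postcritically finite polynomial is determined by a critical marking. We need only the case where every critical point is fixed or in the Julia set, and no critical orbit meets another critical point. A Julia critical point is marked by the rays landing on it which map to one chosen ray. A fixed critical point is marked by the left supporting rays of its basin which map to one chosen fixed left supporting ray.

**(Z)** *Persistence of zeros.* Suppose $p$ holomorphic functions, on an analytic set of dimension at least $p$ everywhere, have an isolated common zero. Then every small perturbation of them has a common zero nearby.

**1.5.** The following count uses Douady's perturbation argument [D].

**Lemma 1.** *Suppose $P$ has $j$ attracting or irrationally indifferent fixed points, and $\nu$ cycles of attracting petals. Then at least $j+\nu$ critical points, counted with multiplicity, have bounded orbits which do not fall on a repelling cycle.*

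**Proof.** Choose a polynomial $S$ of any degree with $S=0$ and $S'=-P'$ at the $j$ fixed points. Require it to vanish to high order along the parabolic cycles, and along the critical orbits which fall on repelling cycles. For small $\epsilon>0$, the map $P+\epsilon S$ is polynomial-like of degree $d$ on a large disk. It has $j$ attracting fixed points and $\nu$ cycles of petals, each of which attracts a critical point. The critical points which escaped or fell on repelling cycles still do so. ∎

## 2. Proof of Theorem A

Let $L$ be a nonempty subset of $\mathcal C(\mathcal T)$ which is relatively open and closed. We will find in $L$ a polynomial $P_{\mathcal T}$ depending only on $\mathcal T$. The complement of $L$ must then be empty.

**2.1 A first reduction.** Call $P\in\mathcal C(\mathcal T)$ *good* if it has $k$ simple fixed critical points and each other $c_i$ eventually maps to the landing point of a periodic angle $\eta_i$. We require that the $\eta_i$ have distinct prime periods $q_i>N$, and that their orbits are not rotation sets.

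Such angles are plentiful, since the number of rotation cycles of period $q$ grows only polynomially in $q$ [G]. Whenever $R(\eta_i)$ lands, it lands at a point of exact period $q_i$.

**Proposition 2.** *$L$ contains a good polynomial.*

The proof is an elementary relative of the method of Dujardin and Favre [DF] for producing preperiodic critical points.

**Proof.** Take $P_0\in L$, and let $\lambda_1,\dots,\lambda_j$ be the multipliers of its fixed points of empty type. Let $n(P)$ be the number of distinct roots of $P^N(z)=z$. Let $V$ be the algebraic set of labelled polynomials which satisfy $n(P)\le n(P_0)$ and have $j$ fixed points with these multipliers. Choose a polynomial function $h$ vanishing on the algebraic set $\{n<n(P_0)\}$, with $h(P_0)=1$.

On $V'=V\cap\{h\ne0\}$ the roots move continuously, with constant multiplicities. Hence the number of fixed points is locally constant on $V'\cap\mathcal C_d$. By (S), so is the landing pattern of the rays of period dividing $N$. Therefore the set $Y$ of those $P\in L\cap V'$ which have as many fixed points as $P_0$ is open and closed in $V'\cap\mathcal C_d$.

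Choose a bounded open neighborhood $O$ of the compact set $Y\cap\{|h|\ge\frac12\}$, whose closure contains no other point of $V\cap\mathcal C_d\cap\{|h|\ge\frac12\}$. Put $\Omega_0=O\cap V\cap\{|h|>\frac12\}$. For large $C$, the function
$$u=C\sum_i g(c_i)-\log|h|$$
is at least $\log2$ on the boundary of $\Omega_0$, and it vanishes at $P_0$. So for small $\delta>0$, the function $u-\delta\|P\|^2$ attains its minimum at some $P'\in\Omega_0$. Then
$$v=u-2\delta\operatorname{Re}\langle P,P'\rangle$$
attains its minimum only at $P'$. The sets $\Omega=\{v<v(P')+\epsilon\}\cap\Omega_0$ are thus arbitrarily small neighborhoods of $P'$ in $V$. For each label $i$ choose a repelling cycle $C_i$ of $P'$, of period at least two. Take $\Omega$ so small that these cycles persist and remain repelling on it.

Let $E$ be a maximal set of labels such that, for some $P\in\Omega$, every $c_i$ with $i\in E$ falls on $C_i$. Let $V_E\subset\Omega$ be the analytic set on which these same relations hold. On a holomorphic disk in $V_E$, the orbit of each $c_i$ is either finite or omits $C_i$. By Montel's theorem it is normal, so $g(c_i)$ is harmonic on the disk, and so is $v$.

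The set where $v|V_E$ is minimal is compact, and it contains every disk in $V_E$ which meets it. A point $P_1$ of largest norm in this set is therefore isolated in $V_E$.

Let $\nu$ be the number of cycles of petals at the multiple roots of $P_1^N(z)=z$. Near $P_1$, there are $\nu$ holomorphic equations which force these roots to keep their multiplicities. Indeed, consider a parabolic cycle carrying $\mu$ cycles of petals. If its multiplier is $1$, we ask that a Weierstrass polynomial of degree $\mu+1$ have a single root. Otherwise we fix the multiplier and annihilate the first $\mu-1$ resonant coefficients of the normal form.

Together with the $j$ multiplier equations and the $\#E$ relations, these equations have $P_1$ as an isolated solution. Hence $\#E+j+\nu\ge d-1$. By Lemma 1, equality holds and $P_1\in\mathcal C_d$. Thus $P_1\in Y$. Since $\Omega$ is arbitrarily small, $P'\in\mathcal C_d$ as well.

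By (Z) we can move the $j$ multipliers slightly into the open unit disk while keeping the other equations. Every critical point is then preperiodic or attracted to a cycle, so the new polynomial is geometrically finite and lies in $\mathcal C_d$. Its portrait is $\mathcal T$ by (S), so it lies in $L$. By (CT), $L$ contains a subhyperbolic polynomial.

Repeat the construction with this polynomial as $P_0$. Now $j=k$ and $\nu=0$. Since $P'\in\mathcal C_d$, all but finitely many of its periodic rays land on repelling cycles. We may therefore take for $C_i$ the landing cycles of suitable angles $\eta_i$. The resulting $P_1\in L$ has $d-1-k$ critical points falling on these cycles, and one simple critical point in each of its $k$ attracting basins.

The standard multiplier surgery [BF] moves the $k$ multipliers to zero along a path, without changing the landing pattern or these relations. The end of the path is good. ∎

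**2.2 Chords.** Fix a good $P\in L$. Its Julia critical points are simple, and their orbits meet no other critical point. For each of them choose a ray $R(\theta_i)$ which lands at $P(c_i)$ and eventually maps to $R(\eta_i)$.

By (S) and (Z), for small $r>0$ there are polynomials $P_r\to P$ which have $k$ fixed critical points and satisfy $P_r(c_i)=R(\theta_i,r)$ for the other labels. Two rays run into each such $c_i$ at potential $r/d$. Their angles, which do not depend on $r$, are the *ends* of the *chord* of $c_i$. This is the usual description of escaping critical points by critical portraits; see [K2]. The classes of $\mathcal T$ land for $P_r$ as they do for $P$.

By (GM), each free region $U$ contains one superattracting fixed point $\alpha_U$. Its fixed internal ray lands with a side of $U$, which we call $A_U$. A *wedge* is an interval $W=(a,b)$ of one of two kinds:

- a gap (complementary interval) of a rotating class;
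- for a free region $U$, the gap of $A_U$ containing the arcs of $U$.

We use real lifts, up to integer translation, so $b=a+1$ is allowed. In both cases $W$ is attached to a region $U$. The arcs of $U$ meet $W$ in intervals $I_0<\dots<I_\kappa$, separated by $\kappa$ sides of $U$. Since rays do not cross, each chord has both ends $x<x'$ in the intervals of one wedge. We say that the points of $(x,x')$ lie *under* the chord.

The following lift of $\sigma$, in which braces denote the fractional part, is convenient:
$$\phi(x)=x+\{(d-1)x\}.$$
It maps the interval $(f,f')$ between consecutive fixed angles affinely onto $(f,f'+1)$.

If $W=(a,b)$ is a gap of a rotating class, then $\phi(a)$ and $\phi(b)$ lie in $[b,a+1]$, and $W'=(\phi(a),\phi(b))$ is again a gap. Call $W$ *major* if it contains a fixed angle, and *minor* otherwise. A minor gap maps affinely onto $W'$, so every cycle of gaps contains a major one. In a major gap, $W'\subset\phi(I_l)$ for all $l$. In a free wedge, $b\in\phi(I_l)$ for all $l$.

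The *preferred value* of a free wedge is $b$. For a cycle of gaps $W_0,\dots,W_{q-1}$, with $W_{j+1}=W_j'$, define points $\xi_j^*\in W_j$ as follows. If $W_j$ is major, $\xi_j^*$ is its smallest fixed angle. Otherwise $\phi(\xi_j^*)=\xi_{j+1}^*$. The preferred value of a major $W_j$ is $\xi_{j+1}^*$. We record:

**($*$)** *A preferred value has exactly one $\sigma$-preimage in each $I_l$ of its wedge. Its orbit stays in minor gaps until it reaches a fixed angle.*

An *extra cycle* of a rotating class $T$ is a cycle $s$ of $\sigma$, disjoint from $T$, such that $T\cup s$ is a rotation set. There are finitely many. Each has one point in every gap of some cycle of gaps of $T$.

**Lemma 3.**

*(a) Any two classes are separated by a chord. The chords of a wedge, viewed as edges joining $I_0,\dots,I_\kappa$, form a tree.*

*(b) The ends of a chord satisfy $\phi(x)=\phi(x')$. We call this number its value.*

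*(c) Each extra cycle of $T$ has a point under a chord of one of the gaps of $T$.*

**Proof.** The rays of the chords cut the plane of $P_r$ into sectors. Each sector contains one component of $\{g<r/d\}$. This component maps properly onto the disk $\{g<r\}$, with degree $\delta$ equal to $d$ times the total angle of the sector. It therefore contains $\delta$ fixed points and $\delta-1$ critical points. The latter are simple and fixed, so each sector contains exactly one class. In particular, each piece into which the chords cut a wedge of $U$ touches exactly one class. This gives (a).

There are thus $d(x'-x)$ fixed points under a chord. They correspond to the zero classes and the regions beyond it. Match each such region with its side facing the chord. A class $A$ then accounts for $\#A$ fixed points, so the total is the number of fixed angles in $(x,x')$. This equality is (b).

The sector of a rotating class $T$ contains no zero class, hence no $\alpha_U$. It has degree one, so only one periodic orbit stays in it. An extra cycle violating (c) would therefore land with $T$ for $P_r$. By (S) it would do so for $P$, contrary to $\mathcal T(P)=\mathcal T$. ∎

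**2.3 Moves.** A *system* is obtained by changing the values of the chords. Each end must stay in its open interval $I_l$, and ends in the same interval must keep their weak order. Parts (a) and (b) of Lemma 3 persist. The system is *admissible* if (c) holds as well.

Chords of one wedge with a common value form a *group*. A group consisting of all the chords of its wedge is a *polygon*. It has one vertex in each $I_l$, and from then on we count any two of its vertices as a chord.

A *state* is an admissible system together with a *height* in $[0,r]$ for each group. A group is *generic of kind $i$* if its height is $r$ and its value eventually maps to $\eta_i$. It is *landed* if it is a polygon with the preferred value and height $0$.

A *move* is a path of states in which one group changes. Each other group is landed or generic, and the generic ones are of distinct kinds. There are two sorts of move.

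- A *slide* changes the value linearly at height $r$. It meets no other group of its wedge, except possibly at the last instant.
- A *drop* lowers a polygon with the preferred value from height $r$ to $0$.

The *initial state* consists of the chords of $P_r$, at height $r$. In the *final state* every group is landed.

**Lemma 4.** *A finite sequence of moves, independent of $r$, leads from the initial state to the final state.*

**Proof.** We first construct a path of admissible systems, in two stages. In a free wedge, the first stage contracts all values linearly to $b$, and the second does nothing. Now consider a cycle of gaps $W_0,\dots,W_{q-1}$.

*First stage.* Define $f_j:\overline{W_j}\to\overline{W_{j+1}}$ to be constant under each outermost chord of $W_j$, and equal to $\phi$ elsewhere. By Lemma 3 it is continuous and nondecreasing. The composition $F=f_{q-1}\circ\dots\circ f_0$ fixes both ends of $W_0$, and they are repelling.

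An interior fixed point of $F$ whose orbit lies under no chord would give an extra cycle violating (c). So $F$ is constant near each interior fixed point. Consequently there is exactly one, $\xi_0$, and $F$ moves every other interior point strictly towards $\xi_0$ without passing it. Put $\xi_{j+1}=f_j(\xi_j)$. One of the $\xi_j$ is a generic value, so they do not form an extra cycle.

Let $(s_j)$, with $s_j\in W_j$, be an extra cycle. Suppose each $s_{j+1}$ lay in the closed interval between $f_j(s_j)$ and $\xi_{j+1}$. Monotonicity would put $s_0$ between $F(s_0)$ and $\xi_0$. This forces $s_j=\xi_j$ for all $j$, which we have excluded.

So for some $j$ the point $s_{j+1}$ lies outside that interval. In particular $f_j(s_j)\ne s_{j+1}$, so $s_j$ lies under a chord with value $f_j(s_j)$.

Now move the values of all chords of each $W_j$ linearly to $\xi_{j+1}$. The value of the chord just found never equals $s_{j+1}$, so $s_j$ stays under it. Thus the system remains admissible.

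*Second stage.* Each major $W_j$ now carries a polygon. Its extreme vertices $x_j^-<x_j^+$ are affine functions of $\xi_{j+1}$. Since $f_j\le\phi$ on $I_0$ and $f_j\ge\phi$ on $I_\kappa$, we have
$$x_j^-\le\xi_j\le x_j^+\quad(W_j\text{ major}),\qquad \phi(\xi_j)=\xi_{j+1}\quad(W_j\text{ minor}).$$
The points $\xi_j^*$ satisfy the same linear conditions, with strict inequalities. Move $(\xi_j)$ linearly to $(\xi_j^*)$. The inequalities become strict at once.

Suppose that at some positive time an extra cycle avoids all the intervals $(x_j^-,x_j^+)$. If $s_j\le x_j^-$, then $s_{j+1}\le\xi_{j+1}$. This inequality passes through the minor gaps to the next major gap $W_l$. There $s_l\le\xi_l<x_l^+$, so $s_l\le x_l^-$. Hence the cycle passes to the left of every polygon, or to the right of every polygon. Its distance to the corresponding end of the gap is then multiplied by $d$ at each step, which is absurd.

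*Conversion into moves.* Admissibility is an open condition, both along the first stage and among polygon systems. Generic values of each kind are dense. So we can follow the first stage by short slides until we are close to its end. There we slide the chords of each wedge, nearest first, onto the value of one of them. We follow the second stage by short slides of polygons. Once close to its end, we slide each polygon in turn to its preferred value and drop it. ∎

A labelled polynomial *realizes* a state if the following hold.

**(R1)** The rays of the classes are smooth, and the classes land at distinct repelling fixed points. There are $k$ simple fixed critical points $\alpha_U$, and the fixed internal ray of $\alpha_U$ lands with $A_U$.

**(R2)** If the chord of $c_i$ has height $\rho>0$, its two rays run without interruption into $c_i$, at potential $\rho/d$. If $\rho=0$, they land at $c_i$.

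Thus $P_r$ realizes the initial state.

**2.4 Limits of realizations.** The next result is the main step. Only one critical value is free during a move, and this gives us control of parabolic limits.

**Proposition 5.** *Let $P_n$ realize states of a single move, with $r=r_n\to0$ and with the moving group at positive height. If $P_n\to P_0$, then $P_0\in\mathcal C(\mathcal T)$, and $P_0$ has no multiple fixed point.*

**Proof.** Clearly $P_0\in\mathcal C_d$. It keeps the $k$ fixed critical points $\alpha_U$, and no other critical point lies in their basins. Pass to a subsequence along which the systems converge to an admissible system, and the landing point of each class $T$ converges to a fixed point $z(T)$.

It suffices to show that $z(T)$ has type exactly $T$. The $z(T)$ and the $\alpha_U$ will then be $d$ distinct fixed points.

*Step 1: counting.* Call a parabolic cycle of $P_0$ *short* if its rays have period dividing $N$.

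The critical value of a landed group eventually maps to $z(A)$ for a zero class $A$. For a generic group of kind $i$ there are two possibilities. If $R(\eta_i)$ lands at a repelling point, then by (S) the critical value falls on that point. Otherwise $R(\eta_i)$ lands on a parabolic cycle of period $q_i$.

Suppose the second case occurs $p$ times. Then at most $p+1$ critical values have infinite orbits. If there is a short cycle, there are at least $p+1$ cycles of petals, so each attracts exactly one of these values. In that case:

- $P_0$ is geometrically finite;
- the short cycle is unique, and has one cycle of petals, attracting a single critical value;
- every other cycle of period at most $N$ is repelling or is one of the $\alpha_U$;
- each Julia critical point falls on some $z(A)$ or on a cycle of period $q_i$.

*Step 2: the rays of $T$ land at $z=z(T)$.* Let $t\in T$ have period $q$. If $R(t)$ lands at a repelling point, that point is $z$ by (S). Otherwise it lands on the short cycle. If $z$ is not repelling, then $z$ is the short cycle, and we are done.

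It remains to exclude the case where $z$ is repelling and $R(t)$ lands on the short cycle. The argument follows the analysis of limits of rays in [PZ1]. Put $Q=P_0^q$.

The ends of the chords stay away from $T$, and the critical potentials tend to zero. So for large $n$ the inverse Böttcher map $\psi_n$ of $P_n$, in logarithmic coordinates, extends along rays to the sector $\{2\pi it+w:|\arg w|<\pi/4\}$.

Let $\Delta$ be a small closed disk around $z$. Let $\rho_n$ be the largest potential below which the ray $R(t)$ of $P_n$ stays in $\Delta$. Then $\rho_n\to0$, since otherwise $R(t)$ would land at $z$ for $P_0$. The maps $w\mapsto\psi_n(2\pi it+\rho_nw)$ are locally bounded. A limit $f$ satisfies
$$Q(f(w))=f(d^qw),\qquad f(1)\in\partial\Delta,\qquad f((0,1])\subset\Delta .$$
So $f$ is nonconstant, hence univalent, and $f(w)\to z$ as $w\to0^+$. Its image lies in a bounded $Q$-invariant Fatou component $B$. As it consists of limits of escaping points, $B$ is not attracting. Thus $B$ is a basin of the short cycle, and has period exactly $q$.

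The Fatou coordinate $\Phi:B\to\mathbf C$ is a branched covering. By Step 1 its critical values lie in a single class modulo $\mathbf Z$. The map $\Phi\circ f$ is injective, because forward orbits enter a petal on which $\Phi$ is injective. For a suitable $\omega$, the simple curve $\gamma=\Phi(f(e^{i\omega}\mathbf R_+))$ therefore misses this class. Since $\gamma$ is invariant under translation by $1$, the class lies on one side of it.

The branch of $\Phi^{-1}$ along $\gamma$ extends over the other side $\Pi$, and conjugates the translation to $Q$. By normality, all backward orbits in its image converge to $z$. So the cylinder $\Pi/\mathbf Z$, of infinite modulus, embeds essentially in the quotient torus of the repelling point $z$. This is impossible.

*Step 3: no other ray lands at $z$.* Such a ray would belong to an extra cycle of $T$, or to another zero class. If $z$ is repelling, (S) shows that it lands with $T$ for $P_n$ too. This is impossible, since a chord separates it, or one of its iterates, from $T$.

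So let $z$ be the short cycle, with ray period $q$, and suppose its type is larger than $T$. Its $q$ repelling directions form one cycle, so each contains a ray of $T$. Hence there are two consecutive rays at $z$, one in $T$ and one not, which bound a sector containing no attracting petal of $z$. Their iterates have the same properties.

By admissibility and Lemma 3(a), we may choose these rays $R(t),R(t')$ so that a chord of the limit system strictly separates them. Name them so that the sector $S$ in question corresponds to $(t,t')$. The chord then has one end $x\in(t,t')$ and the other outside $[t,t']$. We will construct a curve which persists for $P_n$ and crosses this chord.

Put $Q=P_0^q$, and let $D\subset S$ be the basic region of $Q$ adjacent to $z$. By Step 1, $D$ contains no invariant parabolic basin. By (GM) it contains a unique fixed point $\alpha$ of $Q$. This point is either one of the $\alpha_U$, or is repelling with rays not fixed by $Q$.

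The filled Julia set $K$ of $P_0$ is locally connected [DH]. In the parabolic basins and their preimages, replace $P_0$ by the radial extension of its boundary values. It then acts on regulated arcs as a postcritically finite polynomial does. The regulated hull $H$ of the critical orbits and the fixed points of $Q$ is a finite $Q$-invariant tree.

At each fixed point on $\partial D$, exactly one edge of $H$ enters $D$, and its germ is invariant. If this germ lies in a Fatou component, that component is the basin of $\alpha$, by (GM). Otherwise the germ contains Julia points arbitrarily close to the fixed point, and $Q$ repels along it.

Let $y$ be the landing point of $R(x)$. Let $I\subset H$ be a short initial segment of the regulated arc $[z,y]$. We claim that some iterate of $I$ contains $\alpha$ or meets its attracting basin.

Suppose not. Then $Q(I)\supset I$, and the closure $H'$ of $\bigcup_jQ^j(I)$ is an invariant subtree which misses any attracting basin of $\alpha$. It also misses $\alpha$. Otherwise $\alpha$ would be a repelling endpoint of $H'$ with an invariant edge germ, and its rays would be fixed.

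Compose $Q$ with the retraction onto the subtree $H'\cap\overline D$. We obtain a self-map of this subtree whose only fixed points lie on $\partial D$ and are repelling endpoints. Cut off small neighborhoods of these endpoints and retract once more. The result is a self-map of a tree with no fixed point, which is impossible. This proves the claim.

There are now two cases.

- If $\alpha$ is repelling, a point $w\in I$ eventually maps to it. Two rays landing at $w$ separate $z$ from $y$. By Steps 1 and 2, the orbit of $w$ contains no critical point.
- If $\alpha$ is attracting, $[z,y]$ passes through a component of its basin. Choose two rational internal rays of this component which separate the entry and exit points of the arc. Choose them so that their landing points fall on repelling cycles disjoint from the critical orbits, and extend each by an external ray.

In both cases we obtain a curve $\Gamma$ made of two external rays joined inside $K$. Their angles satisfy $t<u<x<u'<t'$, and $\Gamma$ contains no critical point other than possibly $\alpha$. By (S), $\Gamma$ persists for $P_n$ when $n$ is large.

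The two rays of our chord for $P_n$ start on opposite sides of $\Gamma$, and meet at a critical point not on $\Gamma$. But distinct rays do not cross. This contradiction completes the proof. ∎

**2.5 Lifting the moves.**

**Proposition 6.** *Let $r$ be small. Every realization of the first state of a move is joined to a realization of its last state by a continuum. In this continuum, the realizations with the moving group at positive height are dense.*

**Proof.** Parametrize the move by $\tau\in[0,1]$. Let $Z$ be the set of pairs $(\tau,P)$ such that $P$ realizes the state at time $\tau$. This set is bounded.

*Limits are realizations.* Let $(\tau,P)$ be a limit of points of $Z$ with time less than $1$. Suppose first that $\tau$ is not the end of a drop. Then every critical orbit of $P$ is finite or unbounded, so there is no indifferent cycle.

The rays of the chords of height $r$ reach their critical points, by continuity. No other ray reaches these points. Indeed, a critical point carrying $\mu$ labels receives exactly $\mu+1$ rays, while $\mu$ edges of a tree have at least $\mu+1$ ends. By ($*$), the same argument then applies to a dropping polygon.

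No end of a chord lies in a class or in the orbit of a preferred value. The corresponding rays are therefore smooth, and (R1) passes to the limit by (S).

By ($*$), the orbit of the landing point of a preferred value $y$ contains no critical point, so (S) applies to it. Hence the critical point of a landed polygon still maps to $R(y,0)$. It has multiplicity $\kappa$ and lies in the part of $U$ cut out by its wedge. By ($*$), the $\kappa+1$ preimages of $R(y)$ which land on it are the rays of the polygon. Thus $(\tau,P)\in Z$.

Now suppose $\tau$ is the end of a drop. For small $r$, the limit $P$ has no multiple fixed point, since otherwise a diagonal sequence would contradict Proposition 5. Its fixed rays are smooth, so they land at repelling points. By (S), the dropped critical value eventually maps to one of these points. Again every critical orbit is finite or unbounded, and the preceding argument applies.

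*The projection to $\tau$ is open for $\tau<1$.* Near a point of $Z$, the realizations are exactly the solutions of
$$P(c_i)=c_i\ \ (k\text{ labels}),\qquad P(c_i)=R(y_i,\rho_i)\ \ (\text{other labels}),$$
where $y_i$ and $\rho_i$ are the value and the height of the chord. Indeed, by the Riemann–Hurwitz formula, coinciding critical points which keep a common critical value cannot separate. The rays into them are the local preimages of the ray through that value.

These $d-1$ equations are holomorphic in $P$ and continuous in $\tau$. The realizations of one state form a compact analytic set, hence a finite one. Openness follows from (Z).

For $\tau_0<1$, every nonempty open and closed subset of the compact set $Z\cap\{\tau\le\tau_0\}$ therefore projects onto $[0,\tau_0]$. Hence so does every component. Take the components containing the given realization, and the closure of their union as $\tau_0\to1$. ∎

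**2.6 End of the proof.** By Lemma 4 and Proposition 6, a continuum $X_r$ joins $P_r$ to a realization of the final state. There are only finitely many such realizations. A Hausdorff limit of the $X_r$, as $r\to0$, is thus a continuum containing $P$ and some final realization $P^*$. It lies in $\mathcal C(\mathcal T)$ by Proposition 5. Therefore $P^*\in L$.

The polynomial $P^*$ still depends on the sides $A_U$. We now remove this dependence.

Let $U$ be a free region with $m\ge2$ sides, and let $B_U$ be the immediate basin of $\alpha_U$. The polygon of $U$ lands at a critical point $c_U$ of multiplicity $m-1$. This point maps to $\beta=R(b,0)$, which is the landing point of the fixed internal ray of $B_U$.

The internal ray of angle $1/2$ lands at another preimage of $\beta$, inside $U$. Some external ray landing there maps to $R(b)$, and by ($*$) it belongs to the polygon. So the internal ray of angle $1/2$ lands at $c_U$.

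By (S) and (Z), we can perturb $P^*$ so that each $P(c_U)$ moves slightly onto the fixed internal ray, while the other critical relations are kept. The critical points $c_U$ keep their multiplicities. Near $c_U$, the preimage of the internal ray is connected, and it includes a piece of the internal ray of angle $1/2$. Hence $c_U\in B_U$. The perturbed polynomial lies in $\mathcal C_d$, and it has portrait $\mathcal T$ by (S). So it belongs to $L$.

Now stretch the Böttcher coordinate of each such $B_U$ by $w\mapsto w|w|^{s-1}$, with $s\to\infty$, and spread this deformation by the dynamics. We get a path of quasiconformally conjugate polynomials in $L$. Along it, the radius of the maximal Böttcher disk at $\alpha_U$ tends to zero.

Let $P_{\mathcal T}$ be a limit point of this path. If $\alpha_U$ still had local degree two, the radius would be bounded below. So another critical point converges to $\alpha_U$, and it can only be $c_U$.

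Thus $P_{\mathcal T}$ is postcritically finite. By (S) the portrait is constant near it in $\mathcal C_d$, so $P_{\mathcal T}\in\mathcal C(\mathcal T)$, and hence $P_{\mathcal T}\in L$. Its critical points can be marked using $\mathcal T$ alone.

- Each major gap contains one Julia critical point, of multiplicity $\kappa$. It maps to the landing point of the preferred value. By ($*$), it is marked by the preferred polygon.
- Each free region $U$ with $m$ sides contains a fixed critical point of local degree $m+1$. The boundary of its basin has $m$ fixed points, so the basin touches every side of $U$. Fix the left end $t$ of one arc of $U$. Then $R(t)$ is a left supporting ray. Each open arc of $U$ contains exactly one preimage of $t$, so the marking consists of $t$ and these $m$ preimages.

By (U), $P_{\mathcal T}$ depends only on $\mathcal T$. This proves Theorem A. ∎

## 3. An example

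Take $d=3$ and the portrait with classes $\{0\}$, $\{1/2\}$ and $\{1/4,3/4\}$. There is no free region, and there are two wedges, both major.

The wedge $(1/4,3/4)$ carries the chord $\{y/3,(y+1)/3\}$, with $3/4<y<5/4$. The wedge $(3/4,5/4)$ carries the chord $\{(y'+1)/3,(y'+2)/3\}$, with $5/4<y'<7/4$. The extra cycles are $\{1/8,3/8\}$ and $\{5/8,7/8\}$. Accordingly, the admissible systems form this open square with the two corners
$$\{y\ge9/8,\ y'\le11/8\}\qquad\text{and}\qquad\{y\le7/8,\ y'\ge13/8\}$$
removed. Entering either corner would add two rays to the rotating class.

The preferred values are $y=1$ and $y'=3/2$. They give the marking $\{1/3,2/3\}$, $\{5/6,1/6\}$, so
$$P_{\mathcal T}(z)=z^3-3z.$$
The Hubbard tree of [P1] gives instead $z^3-\frac32z$, whose two critical points are interchanged. Both lie on the real segment $z^3-az$, $1\le a\le3$, which is contained in $\mathcal C(\mathcal T)$. By Theorem A, every cubic with connected Julia set and this portrait, including those with parabolic, Siegel or Cremer cycles, lies in one connected set with this segment.
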